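# How closely can the core of a symmetric hedonic game be approximated?

Claude

*Autonomous unpublished manuscript*

## Abstract

A partition is *k-stable* if there is no coalition in which every member improves by a factor greater than k. Greedy matching achieves k = 2 in symmetric fractional hedonic games and k = n − 1 in symmetric additively separable games. We show that for additively separable games the best possible factor is polynomial but sublinear: it lies between Ω(n^{1/7}) and O(n^{0.382}). It is also NP-hard to distinguish games with a nonempty core from games with no n^{1/7−δ}-stable partition.

More generally, we classify all non-increasing size discounts α. A factor n^{o(1)} can always be achieved if and only if nα_n ≤ n^{o(1)}, so fractional games lie at the threshold among power-law discounts. For fractional games we show that the factor 2 is not optimal.

## 1. Introduction

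### Model

A symmetric α-hedonic game [5] has n agents and real weights $w_{ij}=w_{ji}$, with $w_{ii}=0$. For $i\in S$, put
$$d_i(S)=\sum_{j\in S}w_{ij},\qquad u_i(S)=\alpha_{|S|}\,d_i(S),\qquad w(S)=\sum_{\{i,j\}\subseteq S}w_{ij}.$$
We call $d_i(S)$ the *raw utility* and $u_i(S)$ the *utility* of $i$. For a partition $\pi$, we write $u_i(\pi)$ for the utility of $i$ in her own coalition.

Throughout, α is positive and non-increasing. Since scaling α changes nothing, we take $\alpha_1=1$. Additively separable games (ASHGs) have $\alpha_m=1$, and fractional games (FHGs) have $\alpha_m=1/m$. Define
$$G(n)=\max_{m\le n}m\alpha_m .$$

Let $k\ge1$. A nonempty coalition $S$ *k-blocks* $\pi$ if $u_i(S)>k\,u_i(\pi)$ for all $i\in S$. A partition with no $k$-blocking coalition is *k-stable*. This is the $k$-improvement core of Fanelli, Monaco and Moscardelli [6], and $k=1$ gives the core. Considering singletons shows that all utilities in a $k$-stable partition are nonnegative.

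The purpose of relaxing the core is to recover existence. The basic quantity is therefore
$$\kappa_\alpha(n)=\inf\{k\ge1:\text{every symmetric α-hedonic game with at most $n$ agents has a $k$-stable partition}\}.$$

### Previous results

The core can be empty in symmetric ASHGs [3, 4] and in symmetric FHGs [2]. For symmetric ASHGs, deciding whether it is nonempty is NP-hard [3], and in fact $\Sigma_2^p$-complete [8].

Fanelli, Monaco and Moscardelli [6] obtained the factor 2 for symmetric FHGs. Demeulemeester and Peters [5, Proposition 1 and Corollary 1] showed that greedy matching gives
$$\kappa_\alpha(n)\le\max_{2\le m\le n}\frac{(m-1)\alpha_m}{\alpha_2}\le \frac{G(n)}{\alpha_2}.\tag{1}$$
This is $n-1$ for ASHGs. To our knowledge, no better general upper bound was known, and no lower bound growing with $n$ was known for any α.

One might expect symmetry to give a constant factor. It does in coordination games with nonnegative symmetric payoffs, which have 2-approximate strong equilibria [1, 9]. We show that this expectation fails for hedonic games.

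### New results

For $0<\gamma\le1$, let
$$\beta(\gamma)=\frac{2+\gamma-\sqrt{4+\gamma^2}}2\in(0,\gamma/2).$$

**Theorem 1.** For symmetric ASHGs,
$$\Omega(n^{1/7})\le\kappa_\alpha(n)\le 528\,n^{(3-\sqrt5)/2}.$$
More generally, if $\alpha_m=m^{\gamma-1}$ with $0<\gamma\le1$, then
$$\Omega_\gamma\big(n^{\gamma^2/(3+4\gamma)}\big)\le\kappa_\alpha(n)\le528\,n^{\beta(\gamma)}.$$

Together with (1), this shows that the discount $m^{-\theta}$, for $\theta\ge0$, admits a constant factor exactly when $\theta\ge1$.

**Theorem 2 (dichotomy).** For every non-increasing α, we have $\kappa_\alpha(n)=n^{o(1)}$ if and only if $G(n)=n^{o(1)}$.

**Theorem 3 (hardness).** For every $\delta\in(0,1/7)$, it is NP-hard to distinguish symmetric ASHGs with a nonempty core from those with no $n^{1/7-\delta}$-stable partition.

The upper bound in Theorem 1 follows from a stronger statement. It depends only on the size of the deviating coalition, and it holds even if the deviators can make side payments.

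**Theorem 4.** Let $0<\gamma\le 1$ and suppose that $m^{1-\gamma}\alpha_m$ is non-increasing. (For $\gamma=1$ this always holds.) Every symmetric α-hedonic game has a partition $\pi$ such that, for every coalition $S$,
$$\sum_{i\in S}u_i(S)\le528\,|S|^{\beta(\gamma)}\sum_{i\in S}u_i(\pi).$$

**Theorem 5.** There is an absolute constant $k<2$ such that every symmetric FHG, with arbitrary real weights, has a $k$-stable partition.

The exponents in Theorem 1 do not match. The improvement in Theorem 5 is numerically tiny, and its content is that 2 is not the answer. Theorems 4 and 5 assert existence only.

## 2. Games with no approximately stable partition

All our negative results come from one construction.

**Proposition 6.** Let $k,L,t$ be positive integers, and put $r=100kL$ and $N=4Lt$. Suppose that
$$\text{(A)}\ \ N\alpha_N>2k\,G(4t),\qquad \text{(B)}\ \ G(2rt)\le4rt\,\alpha_{2rt},\qquad \text{(C)}\ \ t\,\alpha_{2rt}\ge50r^2 .$$
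Then some symmetric α-hedonic game with $O(rLt)$ agents has no $k$-stable partition.

The game simulates a market. Workers need $r$ kinds of suppliers in nearly equal numbers. A shortage of one kind raises the utility of those suppliers, and so acts as a price. A single leader can outbid the workers for the cheapest kind, but can use only one kind at a time. If she takes many suppliers of that kind, she strands suppliers of all other kinds. The stranded agents can then jointly outbid her.

### 2.1 The game

Set
$$\varepsilon=\frac1{48L},\qquad v=\varepsilon t\,\alpha_{2rt},\qquad a=\frac{v}{L\alpha_N}.$$
Condition (C) and the inequality $N\le2rt$ give
$$v\ge104kr,\qquad 2\le a\le\varepsilon t\le t-1.\tag{2}$$

The agents are:

- a *leader* $z$;
- for each $j\in\{1,\dots,r\}$, a set $R_j$ of $N$ *suppliers* and a set $Q_j$ of $N$ *assistants*;
- $4N$ *workers*, divided into $8L$ *crews* of size $2t$.

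The weights are as follows.

| Pair | Weight |
|---|---|
| two members of the same $R_j$, or of the same $Q_j$ | $-1$ |
| a member of $R_j$ and a member of $Q_j$ | $1$ |
| a supplier and a worker | $1$ |
| two workers in the same crew | $\varepsilon-r$ |
| $z$ and an assistant | $a$ |
| $z$ and a supplier, or two suppliers of different kinds | $0$ |

All other pairs are *enemies*. Their weight is $-H$, where $H$ exceeds the sum of all positive weights.

Suppose that $\pi$ is $k$-stable. Its utilities are nonnegative, so none of its coalitions contains enemies. Coalitions without enemies are of three types.

**Work coalitions** contain $b\ge1$ workers of one crew and $x_j\ge0$ members of each $R_j$. Put $p_j=1+b-x_j$. A member of $R_j$ has raw utility $p_j$. A worker has raw utility
$$\sum_jx_j-(r-\varepsilon)(b-1)=2r+\varepsilon(b-1)-\sum_jp_j.\tag{3}$$
Hence every work coalition of $\pi$ satisfies
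$$p_j\ge0,\qquad\sum_jp_j\le2r+\varepsilon(b-1),\qquad\sum_jx_j\ge(r-\varepsilon)(b-1).\tag{4}$$
(The first inequality is trivial when $x_j=0$.) Since $p_j>0$ implies $x_j\le b$, the total raw utility of its suppliers is
$$\sum_jx_jp_j\le b\sum_jp_j.\tag{5}$$

**Assistant coalitions** contain $y\ge1$ members of one $Q_j$, $x\ge0$ members of $R_j$, and possibly $z$. Let $\zeta=1$ if $z$ is present and $\zeta=0$ otherwise. The raw utilities of a supplier, an assistant and $z$ are, respectively,
$$1+y-x,\qquad1+x-y+a\zeta,\qquad ay.\tag{6}$$
In a coalition of $\pi$, the first two expressions are nonnegative and sum to $2+a\zeta$. So each is at most $2+a\zeta$.

**All remaining coalitions** contain only suppliers and possibly $z$. They contain no positive weight, so in $\pi$ their members have utility 0.

From now on, let $y\ge 0$ be the number of assistants in the leader's coalition. We find a $k$-blocking coalition in each of two cases.

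### 2.2 Case 1: $y<4t$

In this case $u_z(\pi)\le a\,G(4t)$. We first find a cheap kind of supplier.

Let $C\in\pi$ be a work coalition with $b$ workers. By (4), $|C|\ge r(b-1)$. Since $b\le 2t$, condition (B) gives
$$\alpha_{|C|}\,\varepsilon(b-1)\le\frac\varepsilon r\,G(2rt)\le4v .$$
By (4) and (5), the suppliers in $C$ have total utility at most $b(2r+4v)\le5vb$. There are $4N$ workers, so all suppliers in work coalitions together have utility at most $20Nv$.

For at least $r-1$ indices $j$, no member of $Q_j$ is with $z$. For these indices, every member of $Q_j$ has utility at most 2, as does every member of $R_j$ outside the work coalitions. So for one such $j$, the average utility in $R_j$ is at most
$$\frac{20v}{r-1}+2\le\frac{25v}r .$$
Put $q=50v/r$. At least $N/2$ members of $R_j$ have utility at most $q$. Note that $q\ge2$ and $kq=a\alpha_N/2$.

Let $p=\lfloor a/2\rfloor+1$, so that $2\le p\le t$. Form a coalition from $z$, any $N/2$ members of $Q_j$, and $N/2+1-p$ of these cheap suppliers. Its size is at most $N$.

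By (6), its suppliers have raw utility $p>a/2$ and its assistants have raw utility $2+a-p>a/2$. All of them therefore get utility greater than $kq$. By (A), the leader gets at least
$$aN\alpha_N/2>ka\,G(4t)\ge k\,u_z(\pi).$$
So this coalition $k$-blocks $\pi$.

### 2.3 Case 2: $y\ge4t$

Let the leader's assistants belong to $Q_j$. By (6) and (2), her coalition contains at least $y-1-a\ge3t$ members of $R_j$. By (A), each of them has utility at most
$$(2+a)\alpha_{4t}\le2+v\,\frac{4t\,\alpha_{4t}}{N\alpha_N}\le2+\frac v{2k}=:q_j .$$

Call a work coalition of $\pi$ *large* if $\varepsilon(b-1)>r$. Call an agent *free* if she is not in a large coalition. Let $n_\ell$ be the number of free members of $R_\ell$. We have just seen that $n_j\ge3t$.

**Every kind has many free suppliers.** In a large coalition, (4) gives $0\le p_\ell\le3\varepsilon b$ for all $\ell$. Hence $|x_\ell-x_j|\le3\varepsilon b$. Summing over the large coalitions gives
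$$|n_\ell-n_j|\le3\varepsilon\cdot4N=t .$$
Therefore
$$2t\le\tfrac23n_j\le n_\ell\le\tfrac43n_j\qquad\text{for all }\ell.\tag{7}$$

**Some crew has many free workers.** In a large coalition, $b=x_1+p_1-1\le x_1+3\varepsilon b$. So at most $N+t\le2N$ workers are in large coalitions, and some crew has at least $t$ free workers. By (3) and (4), a free worker has utility at most $3r$.

**Free suppliers of the other kinds are cheap.** Consider a coalition of $\pi$ that is neither large nor the leader's. We claim that its suppliers have average utility at most 12.

If it is a work coalition with $b\ge2$, their total utility is at most $3rb$ by (4) and (5), and their number is at least $(r-\varepsilon)(b-1)\ge rb/4$. In every other case, each supplier has utility at most 2. This proves the claim.

For $\ell\ne j$, let $U_\ell$ be the total utility of the free members of $R_\ell$, and put $q_\ell=2U_\ell/n_\ell$. At least $n_\ell/2\ge t$ members of $R_\ell$ have utility at most $q_\ell$. The claim and (7) give
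$$\sum_{\ell\ne j}U_\ell\le12\sum_\ell n_\ell\le16rn_j,\qquad\text{so}\qquad\sum_{\ell\ne j}q_\ell\le48r .$$
Including $q_j$ and using (2), we obtain
$$k\sum_{\ell=1}^rq_\ell+3kr\le\frac v2+2k+51kr\le v.\tag{8}$$

**The blocking coalition.** For each $\ell$, set $p_\ell'=\lfloor kq_\ell/\alpha_{2rt}\rfloor+1$. By (8),
$$\sum_\ell(p'_\ell-1)\le\varepsilon t-\frac{3kr}{\alpha_{2rt}} .$$
In particular, $1\le p'_\ell\le t$.

Take $t$ free workers from one crew. For each $\ell$, add $t+1-p'_\ell$ members of $R_\ell$ whose current utility is at most $q_\ell$. The resulting coalition has size at most $2rt$.

Its members from $R_\ell$ get utility at least $\alpha_{2rt}p'_\ell>kq_\ell$. By (3), its workers have raw utility at least $r-\varepsilon+3kr/\alpha_{2rt}$, and hence utility greater than $3kr$. So it $k$-blocks $\pi$. This completes the proof of Proposition 6. ∎

## 3. Consequences of the construction

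### The lower bounds in Theorem 1

Here $G(m)=m^\gamma$, so (B) always holds. Given a positive integer $k$, choose
$$L=\lfloor(2k)^{1/\gamma}\rfloor+1,\qquad r=100kL,\qquad t=\big\lceil(100\,r^{3-\gamma})^{1/\gamma}\big\rceil .$$
Condition (A) holds because $L^\gamma>2k$. Condition (C) holds because $t^\gamma(2r)^{\gamma-1}\ge50r^2$.

The number of agents is $O(rLt)=O_\gamma(k^E)$, where
$$E=1+\frac2\gamma+\Big(1+\frac1\gamma\Big)\frac{3-\gamma}\gamma=\frac{3+4\gamma}{\gamma^2}.$$
For ASHGs, $E=7$. Since $\kappa_\alpha$ is non-decreasing, the bounds follow for all $n$. ∎

### Proof of Theorem 2

If $G(n)=n^{o(1)}$, apply (1). Otherwise there is $\delta\in(0,1]$ such that $G(M)\ge M^\delta$ for infinitely many $M$. Take a sufficiently large such $M$, and put $J=\lceil10/\delta\rceil$ and $D=\lceil M^{1/J}\rceil$. Then
$$G(D^J)\ge(D/2)^{\delta J}\ge D^{\delta J/2+4}.$$
Since $G(1)=1$, there is a largest $i\in\{0,\dots,J-1\}$ with $G(D^{i+1})\ge D^{\delta/2}G(D^i)$. By the maximality of $i$, we have $G(D^{i+1})\ge D^4$.

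Choose $m\le D^{i+1}$ with $m\alpha_m=G(D^{i+1})$. In particular, $m\ge D^4$. Set
$$k=\lfloor D^{\delta/5}\rfloor,\qquad L=D,\qquad r=100kL\le100D^{6/5},\qquad t=\lfloor m/(2r)\rfloor .$$
Then $m/2\le2rt\le m$, $\ 4t\le D^i$, and $m/(100k)\le N\le m$. For large $D$, conditions (A), (B) and (C) follow in turn:
$$N\alpha_N\ge\frac{m\alpha_m}{100k}\ge\frac{D^{\delta/2}}{100k}\,G(4t)>2k\,G(4t),$$
$$G(2rt)\le m\alpha_m\le4rt\,\alpha_{2rt},$$
$$t\,\alpha_{2rt}\ge\frac{m\alpha_m}{4r}\ge\frac{D^4}{4r}\ge50r^2 .$$
Proposition 6 gives a game with $O(D^{J+1})$ agents and no $k$-stable partition. Hence $\kappa_\alpha(n)=\Omega(n^{\delta/(5J+5)})$ along an infinite sequence of $n$. ∎

### Proof of Theorem 3

We reduce from 3-colourability. Let $\Gamma$ be a graph with $\nu$ vertices, and put $k=\nu^h$ for a large integer constant $h$. Start with the ASHG above, which has $O(k^7)$ agents and no $k$-stable partition. Call its agents *old*. Let $W$ be an integer exceeding the sum of its positive weights.

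For each old agent $i$, add a *guard* $g_i$, three *colour agents*, and a copy of the vertex set of $\Gamma$. The new weights are as follows.

- The pair $\{i,g_i\}$ has weight $W$.
- Each vertex of this copy has weight $2kW$ with $g_i$ and with each of these three colour agents.
- Non-adjacent vertices of the same copy have weight 0.
- All other pairs involving a new agent are enemies, with weight below minus the sum of all positive weights of the new game.

All weights are rational, and the construction takes polynomial time. The game has $n=O(k^{7+1/h})$ agents, so $k\ge n^{1/7-\delta}$ when $h$ and $\nu$ are large.

Suppose $\Gamma$ is 3-colourable. Pair each $i$ with $g_i$, and put each colour agent with the corresponding colour class of her copy. Old agents get $W$ and vertices get $2kW$. These are their maximum utilities over coalitions without enemies, so none of them joins a blocking coalition. The other agents have nonnegative utility and are pairwise enemies. Hence this partition is in the core.

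Suppose $\Gamma$ is not 3-colourable and $\pi$ is $k$-stable. No coalition of $\pi$ contains enemies, so in each copy some vertex $e$ is not with a colour agent. If $i$ were with $g_i$, their coalition would be exactly $\{i,g_i\}$. The vertex $e$ of that copy would then have utility 0, and $\{e,g_i\}$ would $k$-block. So no old agent is with a new agent. Then $\pi$ restricts to a $k$-stable partition of the old game, a contradiction. ∎

## 4. The sublinear upper bound

The usual approach, as in [9], is to maximize welfare. The obstacle here is that removing a set $T$ from a coalition $C$ destroys weight $\sum_{i\in T}d_i(C)-w(T)$. When $w(T)$ is very negative, this far exceeds what the members of $T$ receive.

We therefore use a potential that, by definition, charges no group more than it receives. Its recursive form is in the spirit of the potential of Hart and Mas-Colell [7].

For a vector $\lambda$, write $\lambda(T)=\sum_{i\in T}\lambda_i$. Also write $u_\pi(T)=\sum_{i\in T}u_i(\pi)$. Define $\Phi(\emptyset)=0$ and, for nonempty $X$,
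$$\Phi(X)=\max_{\pi\text{ a partition of }X}\ \ \min_{\emptyset\ne T\subseteq X}\big[u_\pi(T)+\Phi(X\setminus T)\big].$$

**Lemma 7.** The function $\Phi$ is superadditive, nonnegative and monotone. Moreover, some partition $\pi$ of all agents satisfies $u_\pi(S)\ge\Phi(S)$ for every $S$.

*Proof.* Let $\pi_X$ attain the maximum for $X$. Then
$$u_{\pi_X}(T)+\Phi(X\setminus T)\ge\Phi(X)\qquad\text{for all }T\subseteq X,\tag{9}$$
including $T=\emptyset$.

We prove $\Phi(X\cup Y)\ge\Phi(X)+\Phi(Y)$ for disjoint $X,Y$ by induction on $|X|+|Y|$. Use the partition $\pi=\pi_X\cup\pi_Y$. For nonempty $T\subseteq X\cup Y$, induction and (9) give
$$\begin{aligned}u_\pi(T)+\Phi((X\cup Y)\setminus T)&\ge u_\pi(T\cap X)+\Phi(X\setminus T)+u_\pi(T\cap Y)+\Phi(Y\setminus T)\\&\ge\Phi(X)+\Phi(Y).\end{aligned}$$
This proves superadditivity. Singletons have $\Phi=0$, so nonnegativity and monotonicity follow.

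Finally, let $X$ be the set of all agents. Then $u_{\pi_X}(S)\ge\Phi(X)-\Phi(X\setminus S)\ge\Phi(S)$. ∎

It remains to bound $\Phi$ from below. The next lemma does so when small subsets are not too negative.

**Lemma 8.** Let $|S|=s\ge1$, $c\ge1$ and $\lambda\in\mathbb R_{\ge0}^S$. Suppose that $-w(T)\le c\,\lambda(T)$ for every $T\subseteq S$ with $|T|<s/c$. Then
$$\Phi(S)\ge\frac{\alpha_s\,(w(S)-\lambda(S))}{2c}.$$

*Proof.* Let $F=w(S)-\lambda(S)$. We may assume $F>0$. Put
$$p_i=\lambda_i+\frac F{2s},\qquad f(X)=w(X)-p(X),\qquad\Psi=\frac c{\alpha_s}\Phi .$$
Since $f(S)=F/2$, it suffices to show that $\Psi(X)\ge\min\{f(X),F/2\}$ for all $X\subseteq S$. We use induction on $|X|$. The empty set is trivial.

If some $i\in X$ has $d_i(X)<p_i$, then $f(X\setminus\{i\})>f(X)$. The claim follows from induction and monotonicity.

Otherwise $d_i(X)\ge p_i>0$ for all $i\in X$. Use the partition $\pi=\{X\}$. For nonempty $T\subseteq X$, put $\Delta=\sum_{i\in T}d_i(X)$. Then $\Delta\ge p(T)$ and $(c/\alpha_s)u_\pi(T)\ge c\Delta$. So it is enough to show
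$$c\Delta+\Psi(X\setminus T)\ge\min\{f(X),F/2\}.\tag{10}$$

If $|T|\ge s/c$, then $c\Delta\ge c|T|F/(2s)\ge F/2$, which gives (10).

If $|T|<s/c$, then $w(T)\ge-c\,p(T)$, and so
$$f(X\setminus T)=f(X)-\Delta+w(T)+p(T)\ge f(X)-\Delta-(c-1)p(T)\ge f(X)-c\Delta .$$
Now (10) follows by induction. ∎

The next lemma shows that when small subsets are very negative, $S$ can be split into small coalitions of large total weight. It uses two standard devices: the vertex cover given by a greedy matching, and a random cut that separates matched pairs.

**Lemma 9.** Let $|S|=s$ and $w(S)>0$, and let $m$ be an integer with $2\le m<s$. At least one of the following holds:

1. $\Phi(S)\ge\alpha_s\,w(S)/(8m)$.
2. $S$ has a partition into sets $C$ of size at most $m$ with $\sum_Cw(C)\ge m^2w(S)/(32s)$.

*Proof.* Let $K=\lceil s/m\rceil\le2s/m$. Take $K$ boxes with $m$ slots each, and place the agents of $S$ in distinct slots uniformly at random.

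Write $w^-_{ij}=\max\{-w_{ij},0\}$. In each box, greedily match pairs of negative weight, in decreasing order of $w^-$. Let $\xi_i$ be the value of $w^-$ on the matched pair containing $i$, or 0 if $i$ is unmatched. By greediness,
$$w^-_{ij}\le\xi_i+\xi_j\qquad\text{whenever $i$ and $j$ share a box.}$$
Let $\mu=\frac12\mathbb E\,\xi(S)$. This is the expected total $w^-$-weight of the matching.

Fix $T\subseteq S$ with $|T|\le K/2$. Call a pair in $T$ *isolated* if its two agents share a box containing no other member of $T$. By a union bound, each pair in $T$ is isolated with probability at least
$$\frac{m-1}{Km-1}\Big(1-(|T|-2)\frac{m-2}{Km-2}\Big)\ge\frac1{2K}\cdot\frac12 .$$
Isolated pairs are disjoint, so their total $w^-$-weight is at most $\xi(T)$. Taking expectations gives
$$-w(T)\le\sum_{\{i,j\}\subseteq T}w^-_{ij}\le4K\,\mathbb E\,\xi(T).$$

Since $s/(2m)\le K/2$, Lemma 8 applies with $c=2m$ and $\lambda_i=(2K/m)\,\mathbb E\,\xi_i$. Here $\lambda(S)=4K\mu/m$. If $\lambda(S)\le w(S)/2$, we obtain alternative 1.

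Otherwise,
$$\mu>\frac{m\,w(S)}{8K}\ge\frac{m^2w(S)}{16s}.$$
Split each box into two sides. Separate each matched pair with an independent uniform orientation, and give each unmatched agent an independent uniform side. Every other pair in the box stays together with probability exactly $1/2$. The expected total weight inside the resulting sets is therefore
$$\frac12\Big(\frac{m-1}{Km-1}\,w(S)+\mu\Big)\ge\frac\mu2 .$$
Some outcome gives alternative 2. ∎

### Proof of Theorem 4

Write $\beta=\beta(\gamma)$. It satisfies $\beta(1+\gamma-\beta)=\gamma-\beta$ and $1+\gamma-\beta\ge1$. We prove by induction on $s=|S|$ that
$$\Phi(S)\ge\frac{\alpha_s\,w(S)}{264\,s^\beta}.\tag{11}$$
We may assume $w(S)>0$, so $s\ge2$. Put $m=\lceil32s^\beta\rceil\le33s^\beta$.

Suppose first that $s\le m$. Label $S$ by $\mathbb Z_s$ and group the pairs by the sum of their labels. This splits the pairs into $s$ matchings, one of which has weight at least $w(S)/s$. We have $\Phi(\{i,j\})\ge\alpha_2w_{ij}$, by the definition of $\Phi$ and its nonnegativity. Superadditivity gives $\Phi(S)\ge\alpha_2w(S)/s\ge\alpha_sw(S)/m$, which implies (11).

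Now suppose that $s>m$, and apply Lemma 9. Alternative 1 gives (11) directly.

In alternative 2, each part satisfies $\Phi(C)\ge\alpha_mw(C)/(264m^\beta)$. This follows from induction if $w(C)\ge0$, and from $\Phi\ge0$ otherwise. By the hypothesis of the theorem, $\alpha_m\ge\alpha_s(s/m)^{1-\gamma}$. Superadditivity therefore gives
$$\Phi(S)\ge\frac{\alpha_s(s/m)^{1-\gamma}}{264\,m^\beta}\cdot\frac{m^2w(S)}{32s}=\frac{\alpha_sw(S)}{264}\cdot\frac{m^{1+\gamma-\beta}}{32\,s^\gamma}.$$
Since $m^{1+\gamma-\beta}\ge32\,s^{\gamma-\beta}$, this proves (11).

For the partition $\pi$ of Lemma 7, we conclude that
$$\sum_{i\in S}u_i(S)=2\alpha_sw(S)\le528\,s^\beta\,\Phi(S)\le528\,s^\beta\,u_\pi(S).$$
This proves Theorem 4. All utilities in $\pi$ are nonnegative, so $\pi$ is $528n^\beta$-stable. This also completes the proof of Theorem 1. ∎

## 5. Fractional games: below the factor 2

We prove Theorem 5 with $k=2(1-\eta)$, where $p=1000$ and $\eta=2^{-p}/p$.

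**The partition.** Consider partitions into *scored blocks* of the following three kinds.

- A singleton has score 0.
- A pair $\{i,j\}$ with $w_{ij}\ge0$ has score $w_{ij}^p$.
- A triple has a designated *hub* $h$, two *twins* $j,\ell$, and parameters $t,\tau\ge0$. Its score is $t^p+\tau^p$, and it must satisfy
$$w_{hj},\,w_{h\ell}\ge t,\qquad\tau\le1.2\,t,\qquad\tau\le\tfrac23(t+w_{j\ell}).$$

Let $\pi$ maximize the total score. The maximum exists because the parameters range over compact sets. Put $x_i=2u_i(\pi)\ge0$.

Deleting a member of a pair loses score $x_i^p$. Deleting a hub $h$ and dissolving its triple loses $t^p+\tau^p\le(4t/3)^p\le x_h^p$. Deleting one twin $j$ leaves a pair and loses at most $\tau^p\le x_j^p$. Optimality of $\pi$ therefore implies:

> (∗) Every scored block $T$ that does not contain both twins of a triple of $\pi$ has score at most $\sum_{i\in T}x_i^p$.

Twins $j,\ell$ of $\pi$ satisfy $w_{j\ell}\le x_j$. This is clear if $w_{j\ell}\le0$. Otherwise, comparing their triple with the pair $\{j,\ell\}$ gives $w_{j\ell}\le4t/3$, and so $x_j\ge\frac23(t+w_{j\ell})\ge w_{j\ell}$. Together with (∗), this yields
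$$w_{ij}\le(x_i^p+x_j^p)^{1/p}\qquad\text{for all }i,j.\tag{12}$$

**A blocking coalition must be large.** Suppose that $S$ $k$-blocks $\pi$, that is,
$$\frac1{|S|}\sum_{\ell\in S}w_{i\ell}>(1-\eta)x_i\qquad\text{for all }i\in S.\tag{13}$$
Let $o\in S$ maximize $x_o$. Some weight in $S$ is positive, so $x_o>0$ by (12). Rescale all weights so that $x_o=1$. By (12), all weights in $S$ are at most $1.001$. Since $w_{oo}=0$, inequality (13) for $o$ forces $|S|>1000$.

We now build a triple with hub $o$ that violates (∗).

**The first twin.** Put $y_\ell=\max\{x_\ell,1/2\}$. By (12), $w_{o\ell}\le1+y_\ell^p/p$. Let $S'$ be $S$ with $o$ and her twin (if any) removed. Choose $j\in S'$ maximizing
$$w_{oj}-1+y_j^p/p .$$
Call the maximum $\sigma$, and put $Y=y_j^p\in[2^{-p},1]$. Then $\sigma\le2Y/p$.

The weight between $o$ and her twin is at most 1. So the average of $w_{o\ell}$ over $S\setminus S'$ is at most $1/2$, and by (13) some $\ell\in S'$ has $w_{o\ell}\ge1-\eta$. Hence $\sigma\ge0$. It follows that $w_{oj}\ge1-Y/p$.

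**The second twin.** The numbers $1+\sigma-w_{o\ell}$, for $\ell\in S$, are nonnegative. By (13), their mean is less than $\sigma+\eta\le0.003Y$. By Markov's inequality, at least 95% of the agents $\ell\in S$ satisfy
$$1+\sigma-w_{o\ell}\le0.06Y.\tag{14}$$

The weights $w_{j\ell}$, for $\ell\in S$, are at most $1.001$ and have mean greater than $x_j-\eta$. So the fraction of agents $\ell\in S$ with
$$w_{j\ell}\ge x_j-0.1\tag{15}$$
is at least $(0.1-\eta)/1.101>0.09$.

More than 40 agents therefore satisfy both (14) and (15). Choose one, $\ell$, that is not $o$, not $j$, and not the twin of either. By (14) and the definition of $\sigma$,
$$w_{o\ell}\ge1-0.06Y,\qquad y_\ell^p\le p\,(1+\sigma-w_{o\ell})\le60Y.$$

**The contradiction.** Take hub $o$, twins $j,\ell$, and parameters $t=1-0.06Y\ge0.94$ and $\tau=1.1y_j$. This is a scored block: we have $w_{oj},w_{o\ell}\ge t$ and $\tau\le1.1\le1.2t$, and by (15),
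$$\tfrac23(t+w_{j\ell})\ge0.56+\tfrac23x_j\ge1.1\max\{x_j,\tfrac12\}=\tau .$$
By Bernoulli's inequality, its score is at least
$$1-60Y+1.1^{1000}\,Y>1+61Y\ge x_o^p+x_j^p+x_\ell^p .$$
This contradicts (∗), so $\pi$ is $k$-stable. ∎

## 6. Open questions

1. What is the correct exponent for symmetric ASHGs, between $1/7$ and $(3-\sqrt5)/2$?
2. Can $\kappa_\alpha$ be bounded when $G$ is unbounded but subpolynomial, for example when $\alpha_m$ is of order $(\log m)/m$?
3. What is the optimal constant for symmetric FHGs?
4. Can a partition that is stable within a sublinear factor be found in polynomial time in symmetric ASHGs?
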